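# Bandwidth-Free Balancing Weights and Minimax Covariate Adjustment for Quantile Regression Discontinuity and Kink Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Sasaki and Yu (2026) reduce the variance of quantile regression discontinuity estimators by balancing finitely many covariate means. Their weights change with the kernel, the bandwidth and the polynomial order. We construct positive weights that depend on none of these choices, nor on the outcome, and that can balance the whole covariate distribution. The reweighted quantile process has a Gaussian limit in both discontinuity and kink designs, uniformly in the bandwidth and into the tails. Its variance can be smaller than theirs by an arbitrarily large factor. We derive the exact local asymptotic minimax risk among all estimators, for every bounded uniformly continuous loss, and show that the same weights attain it.

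## 1 Introduction

Predetermined covariates can make regression discontinuity designs (RDDs) and regression kink designs (RKDs) more precise. For quantile effects, however, adding them as regressors may change the estimand. Ma, Sasaki and Yu (2026, MSY) reweight the objective function instead. Their Theorem 2 gives a Gaussian limit for the quantile RDD process on a compact range of quantiles, with the variance reduced by a projection on finitely many covariates. It leaves open whether this variance is the smallest possible, and whether the weights must be rebuilt for each kernel and bandwidth. Quantile kinks are among the extensions they propose for future work.

This paper addresses these questions with one construction. We sort the observations into thin shells by distance from the cutoff and balance the detrended covariates within each shell. An RDD estimator with a symmetric kernel compares observations at $x$ with those at $-x$. Balance within shells therefore serves every kernel and bandwidth at once.

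We obtain three sets of results.

1. **Limit theory** (Theorems 1–3). Under MSY's assumptions we recover their limit, without their condition $\log n/\sqrt{nh}\to0$. We also cover kinks, data-driven bandwidths, quantiles tending to 0 or 1, and infinitely many balance conditions. No approximation rate is required.
2. **Optimality** (Theorem 4). In local Taylor classes, our variance determines the exact minimax risk among all estimators. MSY's variance is the bound when only covariate means are balanced. It is generally above the bound when the covariate distribution is balanced.
3. **One weighting for all orders** (Corollary 1). The weights can also be made free of the polynomial order. Their dependence on the design, jump or kink, cannot be removed (Remark 1).

The closest earlier results concern the mean RDD. Calonico, Cattaneo, Farrell and Titiunik (2019) analyze linear adjustment. Noack, Olma and Rothe (2021) find the best function of the covariates to subtract from the outcome, and our variance formula is the quantile analogue of theirs. Ma and Yu (2020) attain their variance with sieve balancing weights tied to a given kernel and bandwidth. Frölich (2007), who also considers quantiles, and Frölich and Huber (2019) smooth over the covariates. Armstrong and Kolesár (2018) study optimal inference in a Gaussian model, including linear covariate adjustment. The estimators that we reweight are those of Qu and Yoon (2019) and Chiang and Sasaki (2019).

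Balancing weights are due to Hainmueller (2012) and Zubizarreta (2015), among others. Chan, Yam and Zhang (2016) show that outcome-free weights can be efficient under unconfoundedness. Our ridge problem follows kernel balancing (Wong and Chan, 2018; Hazlett, 2020). Proofs are in the supplement that follows the references.

**Notation.** The data $(Y_i,X_i,Z_i)$, $i\le n$, are i.i.d. The cutoff is zero, and $s\in\{+,-\}$ denotes a side of it. Set $\nu=0$ for an RDD and $\nu=1$ for an RKD. Let $\varsigma(x)=\operatorname{sgn}(x)^{\nu+1}$ and $\varsigma_i=\varsigma(X_i)$. For an integer $p\ge1$, let $r_p(t)=(1,\dots,t^p)^\top$ and $H_p=n^{-1/(2p+3)}$. Throughout,
$$N:=nh\to\infty,\qquad h=O(H_p),\qquad c\in\mathcal C=[\underline c,\bar c]\subset(0,\infty).$$
Conditions on conditional laws are imposed for $x\ne0$ near zero. The letter $C$ denotes a generic constant, and $\rightsquigarrow$ denotes weak convergence.

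## 2 Generic covariate adjustment framework

The vector $Z$ collects the features to be balanced. It takes values in a separable Hilbert space $\mathbb H$.

**Assumption 1.** (i) The density $f_X$ is continuous at 0, with $\varphi=f_X(0)>0$. (ii) The law $P_x$ of $(Y,Z)$ given $X=x$ converges weakly to a law $P_s$ as $x\to0$ on side $s$. (iii) $E[\|Z\|^{2+\delta}\mid X=x]\le C$ for some $\delta\in(0,1)$.

Let $\mathbb L=L^2(P_+)\oplus L^2(P_-)$. Define $A:\mathbb H\to\mathbb L$ by $(Aa)_s=\langle a,Z-E_sZ\rangle$, and let $\mathcal S$ be the closure of its range. Put
$$\mathbb U_x=\{a\in\mathbb H:\|Aa\|\le1,\ \|a\|\le\log(1/|x|)\}.$$

**Assumption 2.** On side $s$, $E[Z\mid X=x]=\sum_{j=0}^pm_{s,j}x^j+\varrho(x)$, and:

(i) $m_{+,\nu}=m_{-,\nu}$.

(ii) For all $a\in\mathbb H$, $|\langle a,\varrho(x)\rangle|\le C\|Aa\||x|^{p+1}$, and $\langle a,\varrho(x)\rangle/x^{p+1}$ has one-sided limits $b_s(Aa)$ at zero.

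(iii) $\operatorname{Var}(\langle a,Z\rangle\mid X=x)-\operatorname{Var}_s\langle a,Z\rangle\to0$ as $x\to0$ on side $s$, uniformly over $a\in\mathbb U_x$.

Part (i) is the balance condition. By (ii), $b=b_++(-1)^{p+\nu}b_-$ extends to a bounded linear functional on $\mathcal S$. There is no rank condition. Section S.6 verifies the following two cases.

**Example 1 (means).** Let $\mathbb H=\mathbb R^{d_z}$. MSY's Assumptions 1, 3 and 4, with their Assumption 7 if $\nu=1$, imply our Assumptions 1 and 2 and Assumption 3 below.

**Example 2 (distributions).** Let $W$ be the raw covariate. Suppose its law given $X=x$ has a density $\lambda_x$ with respect to a law $P_0$, and that:

- The map $x\mapsto\lambda_x\in L^2(P_0)$ has one-sided Taylor expansions of order $p+1$ at zero. Their constant term is 1, and their linear terms agree if $\nu=1$.
- For each $w$, the distribution function of $Y$ given $(X,W)=(x,w)$ converges uniformly, as $x\to0$ on side $s$, to a continuous $F_s(\cdot\mid w)$.

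Let $Z$ be a bounded function of $W$ such that the variables $\langle a,Z\rangle$ are dense in $L^2(P_0)$. For $W\in\mathbb R^d$, the Gaussian kernel feature map works for every $P_0$ (Steinwart and Christmann, 2008, Theorem 4.63). Then Assumptions 1(ii)–(iii) and 2 hold, and $\mathcal S$ consists of all pairs $(\eta(W),\eta(W))$ with $\eta$ centered and square integrable.

### 2.1 Balancing weights

Using the observations with $|X_i|\le H_p$, regress $Z_i$ on a polynomial of degree $p$ on each side, with a common coefficient on $x^\nu$. Call the fit $\hat\mu$, and put $\hat\xi_i=Z_i-\hat\mu(X_i)$. If the fit is not unique, take $\hat\mu=0$.

Let $x_0=0$ and $x_l=e^{\sqrt l}/n$ for $l\ge1$. Shell $l$ is $I_l=\{i:x_{l-1}<|X_i|\le x_l\}$, with $n_l$ members. Its weights solve
$$\min_{1/2\le w_i\le3/2}\ \frac1{n_l}\sum_{i\in I_l}(w_i-1)^2+l\,\Big\|\frac1{n_l}\sum_{i\in I_l}w_i\varsigma_i\hat\xi_i\Big\|^2.\tag{1}$$
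Let $\hat\Sigma_l$ and $\hat D_l$ be the averages of $\hat\xi_i\otimes\hat\xi_i$ and $\varsigma_i\hat\xi_i$ over $I_l$. Without the bounds on $w_i$, the solution is
$$w_i=1-\varsigma_i\langle\hat\xi_i,(\hat\Sigma_l+l^{-1})^{-1}\hat D_l\rangle.\tag{2}$$
The weights can be computed from the $X_i$ and the inner products $\langle Z_i,Z_j\rangle$.

### 2.2 Reweighted scores

Let $\Theta\subset\mathbb R^d$ be a compact box. We call a family $\{\psi_\theta(Y,X):\theta\in\Theta\}$ *regular* if it satisfies two conditions.

**(R1)** $E[\psi_\theta\mid X]=0$, $E[\sup_\theta|\psi_\theta|^{2+\delta}\mid X]\le C$, and for all $\theta$ and $r>0$,
$$E\Big[\sup_{\|\theta'-\theta\|\le r}|\psi_{\theta'}-\psi_\theta|^2\,\Big|\,X\Big]\le Cr.$$

**(R2)** There are $\psi^0_\theta\in\mathbb L$ such that, for each $\theta,\theta'$ and as $x\to0$ on side $s$,
$$E[\psi_\theta\psi_{\theta'}\mid X=x]\to E_s[\psi^0_{\theta,s}\psi^0_{\theta',s}],\qquad \sup_{a\in\mathbb U_x}\big|E[\psi_\theta\langle a,Z\rangle\mid X=x]-E_s[\psi^0_{\theta,s}(Aa)_s]\big|\to0.$$

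Let $\eta_\theta$ be the projection of $\psi_\theta^0$ on $\mathcal S$, and let $\zeta_\theta=\psi^0_\theta-\eta_\theta$. Let $\kappa$ be continuous on $[0,\infty)$ and zero on $[1,\infty)$. Assume it is Lipschitz unless $\mathcal C$ is a single point. Define
$$S_n(\theta,c)=\frac1{\sqrt N}\sum_iw_i\varsigma_i\,\kappa\Big(\frac{|X_i|}{ch}\Big)\psi_\theta(Y_i,X_i).$$

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let the scores be regular.*

*(a) The process $S_n$ is bounded in probability and asymptotically equicontinuous on $\Theta\times\mathcal C$.*

*(b) Suppose that $\int_0^1\kappa(t)t^jdt=0$ for all $0\le j\le p$ with $j\ne\nu$. Then*
$$S_n(\theta,c)+\varphi\sqrt N\,h^{p+1}c^{p+2}\,b(\eta_\theta)\int_0^1\kappa(t)t^{p+1}dt\tag{3}$$
*converges weakly in $\ell^\infty(\Theta\times\mathcal C)$ to a continuous centered Gaussian process with covariance*
$$\varphi\,\langle\zeta_\theta,\zeta_{\theta'}\rangle\int_0^\infty\kappa(t/c)\kappa(t/c')\,dt.$$

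**Remark 1.** No single weighting satisfies (b) for both values of $\nu$. Let $Y=Z$ be standard normal and independent of $X$, and take $\kappa\ne0$ with all moments up to order $p$ equal to zero. The sum $N^{-1/2}\sum_iw_i\kappa(|X_i|/h)Y_i$ equals $S_n$ for $\nu=0$ and $\psi=\operatorname{sgn}(X)Y$. It also equals $S_n$ for $\nu=1$ and $\psi=Y$. Part (b) gives it a positive limiting variance in the first case and zero in the second.

## 3 Nonlinear estimands: quantile RDD and RKD

Suppose $Y$ has conditional density $f(\cdot\mid x)$, distribution function $F(\cdot\mid x)$ and quantile function $Q(\cdot\mid x)$. Let $\mathcal T\subset(0,1)$ be a compact interval.

**Assumption 3.** As $x\to0$ on side $s$:

(i) $Q(\tau\mid x)=\sum_{j=0}^{p+1}q_{s,j}(\tau)x^j+o(|x|^{p+1})$ uniformly on $\mathcal T$, with $q_{s,p+1}$ bounded.

(ii) $f(Q(\tau\mid x)+u\mid x)\to\varphi_s(\tau)$ uniformly on $\mathcal T$ when also $u\to0$, where $\varphi_s$ is positive and continuous.

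(iii) For each $\tau\in\mathcal T$, uniformly over $a\in\mathbb U_x$,
$$\operatorname{Cov}(1\{Y\le Q(\tau\mid x)\},\langle a,Z\rangle\mid X=x)-\operatorname{Cov}_s(1\{Y\le q_{s,0}(\tau)\},\langle a,Z\rangle)\to0.$$

In Example 2, part (iii) follows from (i) and (ii). The estimand is $\vartheta(\tau)=q_{+,\nu}(\tau)-q_{-,\nu}(\tau)$. To reach the tails we use a condition in the spirit of Csörgő and Révész (1978).

**Assumption 4.** Assumption 3 holds for every compact interval $\mathcal T\subset(0,1)$. With $\bar\tau=\tau(1-\tau)$, for all $\tau\in(0,1)$ and $|u|\le1/C$,
$$\varphi_s(\tau)\Big|Q(\tau\mid x)-\sum_{j=0}^pq_{s,j}(\tau)x^j\Big|\le C\sqrt{\bar\tau}\,|x|^{p+1},\qquad \frac1C\le\frac{f(Q(\tau\mid x)+u\bar\tau/\varphi_s(\tau)\mid x)}{\varphi_s(\tau)}\le C.$$

These inequalities hold, for instance, in Gaussian models whose mean and positive scale are smooth on each side.

### 3.1 Reweighting approach

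Let $K$ be a continuous symmetric density supported on $[-1,1]$, Lipschitz unless $\mathcal C$ is a single point. Let $\rho_\tau$ be the check loss. On each side separately, minimize
$$\sum_iw_iK(X_i/h)\,\rho_\tau\big(Y_i-r_p(X_i)^\top\beta\big).$$
Let $\hat\vartheta(\tau,h)$ be the right coefficient of $x^\nu$ minus the left one.

Put $\Lambda=\int_0^1Kr_pr_p^\top$, and let $\mathcal K(t)$ be the coordinate of $\Lambda^{-1}r_p(t)K(t)$ that corresponds to $t^\nu$. Define $\eta_\tau$ and $\zeta_\tau$ as in Section 2.2 from
$$\psi^0_{\tau,s}=\big(\tau-1\{Y\le q_{s,0}(\tau)\}\big)/\varphi_s(\tau).$$
Finally, set
$$\mathscr B(\tau)=\big\{q_{+,p+1}(\tau)+(-1)^{p+\nu}q_{-,p+1}(\tau)-b(\eta_\tau)\big\}\int_0^1\mathcal K(t)t^{p+1}dt,$$
$$\mathbb Z_n(\tau,c)=\sqrt{n(ch)^{2\nu+1}}\,\big\{\hat\vartheta(\tau,ch)-\vartheta(\tau)-(ch)^{p+1-\nu}\mathscr B(\tau)\big\}.$$

**Theorem 2.** *Let Assumptions 1–3 hold.*

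*(a) $\mathbb Z_n\rightsquigarrow\mathbb Z$ in $\ell^\infty(\mathcal T\times\mathcal C)$, where $\mathbb Z$ is a continuous centered Gaussian process with covariance*
$$\frac{\langle\zeta_\tau,\zeta_{\tau'}\rangle}{\varphi\sqrt{cc'}}\int_0^\infty\mathcal K(t/c)\mathcal K(t/c')\,dt.$$

*(b) Suppose also that Assumption 4 holds, $\tau_n\to0$ and $N\tau_n\to\infty$. Let $\underline\varphi(\tau)=\min_s\varphi_s(\tau)$. Then, in $\ell^\infty((0,1)\times\mathcal C)$,*
$$\underline\varphi(\tau)\,\mathbb Z_n(\tau,c)\,1\{\tau_n\le\tau\le1-\tau_n\}\rightsquigarrow\underline\varphi(\tau)\,\mathbb Z(\tau,c).$$

In Example 1 with $\nu=0$, we have $\eta_\tau=A\gamma(\tau)$ for MSY's coefficient $\gamma(\tau)$. Part (a) then gives the bias and covariance of their Theorems 2 and 4.

In Example 2, write $F_s=F_s(q_{s,0}(\tau)\mid W)$ and $\mu_s=(\tau-F_s)/\varphi_s(\tau)$. Both components of $\eta_\tau$ equal $(\mu_++\mu_-)/2$, so
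$$\|\zeta_\tau\|^2=\sum_s\frac{E_0[F_s(1-F_s)]}{\varphi_s(\tau)^2}+\frac12E_0(\mu_+-\mu_-)^2.$$
Here $\mathcal S$ contains the centered coordinates of $W$ whenever they are square integrable. MSY's covariance kernel therefore exceeds ours by a positive semidefinite kernel. The variances agree at $\tau$ only if $\mu_++\mu_-$ is affine in $W$.

**Remark 2.** The gap can be large even in a linear model. Let $(Y,W)$ be bivariate normal with correlation $r$ under both $P_+$ and $P_-$, with the same covariance matrix. At the median, MSY multiply the unadjusted variance by $1-2r^2/\pi$, which is at least $0.36$. We multiply it by $1-(2/\pi)\arcsin(r^2)$, which tends to zero as $r\to1$.

### 3.2 Inference

We use half-sampling (McCarthy, 1969). Keep each observation independently with probability $1/2$. Recompute the weights and the estimator on the retained sample, with the same kernel and bandwidth, and call the result $\hat\vartheta^*$.

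**Theorem 3.** *Under Assumptions 1–3, the process*
$$\mathbb Z_n^*(\tau,c)=\sqrt{n(ch)^{2\nu+1}}\,\{\hat\vartheta^*(\tau,ch)-\hat\vartheta(\tau,ch)\}$$
*converges weakly to $\mathbb Z$ in $\ell^\infty(\mathcal T\times\mathcal C)$, conditionally on the data, in probability.*

This gives standard errors and, under undersmoothing, uniform confidence bands. By equicontinuity, Theorems 2(a) and 3 also apply at a data-driven bandwidth $\hat h(\tau)$. It suffices that $\hat h(\tau)/h$ converge uniformly in probability to a continuous function with values in the interior of $\mathcal C$.

## 4 Efficiency among all estimators

### 4.1 The exact local minimax risk

Fix $\tau$, and take $h=H=H_p$. The variance in Theorem 2 depends on the data law only through $(P_+,P_-,\varphi)$. We therefore center the analysis at a law $P$ that satisfies Assumptions 1–3 and has $P_x=P_s$ throughout side $s$.

Let $\mathbb L_0\subset\mathbb L$ be the pairs that are centered on each side. Assume that $\sigma=\|\zeta_\tau\|>0$ and that $\zeta_\tau$ is a limit of bounded elements of $\mathbb L_0\cap\mathcal S^\perp$. The latter holds in both examples.

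Let $\mathcal G(M,B)$ be the set of measurable maps $g:(0,\infty)\to\mathbb L_0$ that are pointwise bounded by $B$, vanish for $t>B$, and satisfy
$$\Big\|g(t)-\sum_{j=0}^pg_jt^j\Big\|\le Mt^{p+1}\quad(t>0),\qquad g_\nu\perp\mathcal S,$$
for some $g_0,\dots,g_p\in\mathbb L_0$. The law $P_{n,g}$ keeps $f_X$. Its conditional density with respect to $P_s$, at $x$ on side $s$, is
$$1+(\varphi N)^{-1/2}\varsigma(x)\,g_s(|x|/H).$$
This is a Taylor class in the sense of Sacks and Ylvisaker (1978), with remainder bound $M\varphi^{-1/2}|x|^{p+1}$. The condition $g_\nu\perp\mathcal S$ is exactly Assumption 2(i). The class does not depend on $\tau$.

Let $\vartheta_{n,g}$ be the estimand under $P_{n,g}$. If a one-sided derivative fails to exist, any limit point of its difference quotients may be used. Put
$$s_n=\sigma\big/\big(\sqrt{\varphi N}\,H^\nu\big).$$

The benchmark is the white noise model, as in Donoho (1994) and Gao (2017). One observes $dG(t)=f(t)\,dt+d\mathbb W(t)$ for $t>0$, where $\mathbb W$ is Brownian motion and
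$$f\in\mathcal F_M=\Big\{\sum_{j=0}^p\beta_jt^j+\varrho(t):\ \beta\in\mathbb R^{p+1},\ |\varrho(t)|\le Mt^{p+1}\Big\}.$$
Let $R(\ell,M)=\inf_T\sup_{f\in\mathcal F_M}E_f\,\ell(T-\beta_\nu)$, where the infimum is over all, possibly randomized, estimators.

**Theorem 4.** *Let $\ell$ be bounded and uniformly continuous, and let $M>0$.*

*(a) With the infimum over all estimators,*
$$\lim_{B\to\infty}\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{g\in\mathcal G(M,B)}E_{n,g}\,\ell\Big(\frac{T_n-\vartheta_{n,g}}{s_n}\Big)\ge R(\ell,M).$$

*(b) For every $\varepsilon>0$ there is an estimator $T_n$, possibly randomized, such that for every $B$,*
$$\limsup_{n\to\infty}\ \sup_{g\in\mathcal G(M,B)}E_{n,g}\,\ell\Big(\frac{T_n-\vartheta_{n,g}}{s_n}\Big)\le R(\ell,M)+\varepsilon.$$
*It combines a half-sample standard error with finitely many estimators from Section 3.1, all using the weights (1). Their kernels, their bandwidths and the combination rule depend only on $n$ and $(\ell,M,p,\nu,\varepsilon)$.*

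Taking $Z=0$ gives the problem without covariates. Thus, for every such loss, covariates shrink the minimax error scale by exactly $\|\zeta_\tau\|/\|\psi_\tau^0\|$. In Example 1 with $\nu=0$ this is MSY's factor. In this sense, improving on their variance requires an assumption beyond mean balance, such as that of Example 2.

**Remark 3.** In a kink design, treatment is continuous at the cutoff, and one expects $P_+=P_-$ (Card, Lee, Pei and Weber, 2015). The proof of (a) can then use perturbations that are equal on the two sides and leave $E[Z\mid X]$ unchanged. So the bound holds even if $E[Z\mid X]$ is known, and no further restriction on it can help. Consistently with this, the extra gain from level balance in MSY's Theorem 5 is zero when $P_+=P_-$.

### 4.2 Weights free of the polynomial order

Write $w_i^{(j)}$ for the weights (1) built with order $j$. Let $w_i^\circ=w_i^{(j)}$, where $j\ge1$ is the smallest integer with $|X_i|\le H_j\log n$. Let $w_i^\circ=1$ if there is no such $j$. These weights depend only on $\nu$ and the data $(X_i,Z_i)$.

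**Corollary 1.** *Suppose Assumption 2 holds for every order $1\le j\le p$, as it does in both examples. Let $h\asymp n^{-\alpha}$ with $1/(2p+3)\le\alpha<1$. Then Theorems 1–4 hold with $w^\circ$ in place of $w$.*

## 5 Conclusion

One set of outcome-free weights supports efficient quantile estimation for all outcomes, quantiles, smoothness orders and smoothness constants in the models above.

The results have three limits. The minimax statement is local and treats one quantile at a time. The model imposes one balance restriction, so when $P_+\ne P_-$, further smoothness across the cutoff can give additional gains, as in Frölich and Huber (2019) and MSY's Theorem 5. Finally, the analysis is first order, and we have not studied the finite-sample choice of shells and penalties.

## References

Armstrong, T. B. and M. Kolesár (2018). Optimal inference in a class of regression models. *Econometrica* 86, 655–683.

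Bücher, A. and I. Kojadinovic (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. *J. Theoret. Probab.* 32, 1145–1165.

Calonico, S., M. D. Cattaneo, M. H. Farrell and R. Titiunik (2019). Regression discontinuity designs using covariates. *Rev. Econ. Stat.* 101, 442–451.

Card, D., D. S. Lee, Z. Pei and A. Weber (2015). Inference on causal effects in a generalized regression kink design. *Econometrica* 83, 2453–2483.

Chan, K. C. G., S. C. P. Yam and Z. Zhang (2016). Globally efficient non-parametric inference of average treatment effects by empirical balancing calibration weighting. *J. R. Stat. Soc. B* 78, 673–700.

Chernozhukov, V., D. Chetverikov and K. Kato (2014). Gaussian approximation of suprema of empirical processes. *Ann. Statist.* 42, 1564–1597.

Chiang, H. D. and Y. Sasaki (2019). Causal inference by quantile regression kink designs. *J. Econometrics* 210, 405–433.

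Csörgő, M. and P. Révész (1978). Strong approximations of the quantile process. *Ann. Statist.* 6, 882–894.

Daniels, H. E. (1945). The statistical theory of the strength of bundles of threads. I. *Proc. R. Soc. A* 183, 405–435.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22, 238–270.

Frölich, M. (2007). Regression discontinuity design with covariates. IZA Discussion Paper 3024.

Frölich, M. and M. Huber (2019). Including covariates in the regression discontinuity design. *J. Bus. Econ. Stat.* 37, 736–748.

Gao, W. Y. (2017). Minimax linear estimation at a boundary point. arXiv:1710.06809.

Girshick, M. A. and L. J. Savage (1951). Bayes and minimax estimates for quadratic loss functions. *Proc. Second Berkeley Symp.*, 53–73.

Hainmueller, J. (2012). Entropy balancing for causal effects. *Political Analysis* 20, 25–46.

Hazlett, C. (2020). Kernel balancing. *Statistica Sinica* 30, 1155–1189.

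Ma, J., Y. Sasaki and Z. Yu (2026). Generic covariate adjustment for regression discontinuity designs. arXiv:2609.29249.

Ma, J. and Z. Yu (2020). Empirical likelihood covariate adjustment for regression discontinuity designs. arXiv:2008.09263, version of April 2024.

McCarthy, P. J. (1969). Pseudo-replication: half samples. *Rev. Int. Stat. Inst.* 37, 239–264.

Noack, C., T. Olma and C. Rothe (2021). Flexible covariate adjustments in regression discontinuity designs. arXiv:2107.07942.

Qu, Z. and J. Yoon (2019). Uniform inference on quantile effects under sharp regression discontinuity designs. *J. Bus. Econ. Stat.* 37, 625–647.

Sacks, J. and D. Ylvisaker (1978). Linear estimation for approximately linear models. *Ann. Statist.* 6, 1122–1137.

Steinwart, I. and A. Christmann (2008). *Support Vector Machines*. Springer.

van der Vaart, A. W. and J. A. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.

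Wong, R. K. W. and K. C. G. Chan (2018). Kernel-based covariate functional balancing for observational studies. *Biometrika* 105, 199–213.

Zubizarreta, J. R. (2015). Stable weights that balance covariates for estimation with incomplete outcome data. *J. Amer. Statist. Assoc.* 110, 910–922.

# Supplement

## S.1 Proof of Theorem 1

Write $H=H_p$, $v=(\theta,c)$ and $\xi_i=Z_i-E[Z_i\mid X_i]$. Let $\kappa_i=\kappa(|X_i|/(ch))$ and $\chi_i(v)=\kappa_i\psi_\theta(Y_i,X_i)$. The family $\chi$ inherits (R1). We also prove two facts for later use.

**(W)** For some $\epsilon_n\to0$, $\max\{|w_i-1|:\epsilon_nh<|X_i|\le\bar ch\}=o_p(1)$.

**(L)** In case (b), fix $v$ and $a\in\mathbb H$ with $\|Aa-\eta_\theta\|\le\varepsilon$. Then (3) equals
$$N^{-1/2}\sum_i\varsigma_i\kappa_i\{\psi_\theta(Y_i,X_i)-\langle a,\xi_i\rangle\}+e_n,\qquad\limsup_nE\min(|e_n|,1)\le C\varepsilon,$$
where $C$ does not depend on $a$ or $\varepsilon$.

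**Step 1: the design.** Let $\mathcal L=\{l:N^{1/4}\le nx_{l-1}<\bar cN\}$ and $\mathcal O=\bigcup_{l\in\mathcal L}I_l$. Uniformly over $\mathcal L$,
$$l\asymp\log^2N,\qquad x_l-x_{l-1}=o(h),\qquad n(x_l-x_{l-1})\ge N^{1/5}.$$
The other observations with $|X_i|\le\bar ch$ have $n|X_i|\le eN^{1/4}$. Chebyshev's inequality and a union bound over $\mathcal L$ give the following, in probability:

- The measure $N^{-1}\sum_i\delta_{X_i/h}$ converges vaguely to $\varphi\,dt$. The same holds with $(nH,H)$ in place of $(N,h)$.
- At most $N^{1/3}$ observations with $|X_i|\le\bar ch$ lie outside $\mathcal O$.
- Uniformly over $\mathcal L$, $n_l\ge N^{1/6}$ and the fraction of $I_l$ on each side tends to $1/2$.

Passing to subsequences, we may assume these hold almost surely. We argue conditionally on the $X_i$. Since the weights are bounded, the observations outside $\mathcal O$ contribute $O_p(N^{-1/6})$ to $S_n$, uniformly in $v$.

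The pilot fit reproduces the polynomial in Assumption 2, by part (i) of that assumption. Hence, for $i\in\mathcal O$,
$$\hat\xi_i=\xi_i+\varrho(X_i)-e(X_i),\qquad e(x)=\sum_{|X_j|\le H}\pi_j(x)\{\xi_j+\varrho(X_j)\},\tag{S.1}$$
where $|\pi_j(X_i)|\le C/(nH)$. The function $e$ is a piecewise polynomial with a common coefficient of $x^\nu$. Since $H^{p+1}=(nH)^{-1/2}$ and $h=O(H)$, its coefficients as a polynomial in $x/h$ are $O_p(N^{-1/2})$. In particular,
$$\max_{i\in\mathcal O}\|\hat\xi_i-\xi_i\|=O_p(N^{-1/2}).\tag{S.2}$$

**Step 2: linearizing the weights.** Call a quantity *small* if it is $O_p(N^{-\iota})$ for some $\iota>0$, uniformly in $l\in\mathcal L$ and $v$. A bound of this order on its expectation for each $l$ suffices, since $|\mathcal L|=O(\log^2N)$. Multiplying by powers of $l$ preserves smallness.

The $L^2$ norms of $\max_{I_l}\|\xi_i\|$ and $\|n_l^{-1}\sum_{I_l}\varsigma_i\xi_i\|$ are at most $Cn_l^{1/(2+\delta)}$ and $Cn_l^{-1/2}$. With (S.2), this shows that $l\max_{I_l}\|\hat\xi_i\|\|\hat D_l\|$ is small. Therefore (2) solves (1) for all $l\in\mathcal L$ with probability tending to one, and (W) holds.

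Define
$$\Sigma_l=\frac1{n_l}\sum_{I_l}E[\xi_i\otimes\xi_i],\qquad\Gamma_l(v)=\frac1{n_l}\sum_{I_l}E[\chi_i(v)\xi_i],\qquad\hat\Gamma_l(v)=\frac1{n_l}\sum_{I_l}\chi_i(v)\hat\xi_i.$$
By the von Bahr–Esseen inequality in Hilbert space, a centered average of $n_l$ independent terms with bounded moments of order $1+\delta/2$ has expected norm at most $Cn_l^{-\delta/(2+\delta)}$. With (S.2), this makes $\|\hat\Sigma_l-\Sigma_l\|$ small.

For $\hat\Gamma_l$, cover $\Theta\times\mathcal C$ by $O(r^{-d-1})$ balls of radius $r$. Apply the same inequality to $\chi_i\xi_i$ at each center, and to $\|\xi_i\|$ times the oscillation of $\chi_i$ on each ball. By (R1), the latter product has mean at most $C\sqrt r$. Thus
$$E\sup_v\Big\|\frac1{n_l}\sum_{I_l}\chi_i(v)\xi_i-\Gamma_l(v)\Big\|\le C\big(r^{-d-1}n_l^{-\delta/(2+\delta)}+\sqrt r\big).$$
Taking $r$ to be a sufficiently small negative power of $N$, and using (S.2), shows that $\|\hat\Gamma_l-\Gamma_l\|$ is small.

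Consequently $\hat\gamma_l=(\hat\Sigma_l+l^{-1})^{-1}\hat\Gamma_l$ differs from $\gamma_l=(\Sigma_l+l^{-1})^{-1}\Gamma_l$ by a small amount. By (2),
$$\sum_{I_l}(w_i-1)\varsigma_i\chi_i(v)=-n_l\langle\hat\gamma_l(v),\hat D_l\rangle.$$
Also $\sum_{\mathcal L}n_l\|\hat D_l\|=O_p(\sqrt N\log N)$. For an array $\mathbf a=(a_i)_{i\in\mathcal O}$ in $\mathbb H$, put
$$\mathsf L(\mathbf a)=N^{-1/2}\sum_{i\in\mathcal O}\varsigma_i\langle a_i,\hat\xi_i\rangle.$$
Let $\boldsymbol\gamma(v)$ be the array equal to $\gamma_l(v)$ on $I_l$. We have shown that, uniformly in $v$,
$$S_n(v)=N^{-1/2}\sum_i\varsigma_i\chi_i(v)-\mathsf L(\boldsymbol\gamma(v))+o_p(1).\tag{S.3}$$

**Step 3: a moment bound.** Let
$$\|a\|_n^2=\|Aa\|^2+\|a\|^2/\log^2N,\qquad|\mathbf a|_n=\max_i\|a_i\|_n.$$
For $|x|=O(H)$, the unit ball of $\|\cdot\|_n$ lies in a fixed multiple of $\mathbb U_x$. Assumption 2(iii) therefore gives $\operatorname{Var}\langle a,\xi_j\rangle\le C\|a\|_n^2$ for all observations used in (S.1). It also gives, uniformly in $a$ and $l\in\mathcal L$,
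$$\langle a,\Sigma_la\rangle=\tfrac12\|Aa\|^2+o(\|a\|_n^2),\qquad\langle a,(\Sigma_l+l^{-1})a\rangle\ge\|a\|_n^2/C.\tag{S.4}$$

By (S.1), $\mathsf L(\mathbf a)=\sum_j\langle\tilde a_j,\xi_j+\varrho(X_j)\rangle$, where $\tilde a_j$ is linear in $\mathbf a$ and
$$\|\tilde a_j\|_n\le C|\mathbf a|_nu_j,\qquad u_j=N^{-1/2}\big(1\{j\in\mathcal O\}+(h/H)1\{|X_j|\le H\}\big).$$
Here $\max_ju_j\le CN^{-1/2}$, $\sum_ju_j^2\le C$ and $\sum_ju_j\le C\sqrt N$. By Assumption 2(ii), the terms in $\varrho$ sum to at most $C|\mathbf a|_n\sqrt NH^{p+1}\le C|\mathbf a|_n$.

Define $\mathsf L'$ by replacing $\xi_j$ with $\xi_j1\{u_j\|\xi_j\|\log N\le1\}$. We have
$$\sum_jE(u_j\|\xi_j\|\log N)^{2+\delta}\le CN^{-\delta/2}\log^{2+\delta}N\to0.$$
Hence $\mathsf L'=\mathsf L$ identically with probability tending to one, and truncation changes the mean by $o(|\mathbf a|_n)$. The truncated summands are bounded by $C|\mathbf a|_n$, and their variances sum to at most $C|\mathbf a|_n^2$. Rosenthal's inequality gives, for deterministic $\mathbf a$,
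$$\|\mathsf L'(\mathbf a)\|_{L^q}\le C_q|\mathbf a|_n\qquad(q\ge2).\tag{S.5}$$

**Step 4: tightness.** Let $y=\gamma_l(v)-\gamma_l(v')$. By (S.4), Cauchy–Schwarz and (R1),
$$\|y\|_n^2\le C\langle y,\Gamma_l(v)-\Gamma_l(v')\rangle\le C\|y\|_n\|v-v'\|^{1/2}.$$
Similarly, $\|\gamma_l(v)\|_n\le C$. By (S.5) with $q>2(d+1)$ and Kolmogorov's criterion, $\mathsf L'(\boldsymbol\gamma(\cdot))$ is bounded in probability and asymptotically equicontinuous.

The same holds for the first term of (S.3), by the bracketing central limit theorem (van der Vaart and Wellner, 1996, Theorem 2.11.9). Indeed, (R1) gives the Lindeberg condition, $L^2$ continuity and polynomial bracketing numbers. This proves (a).

**Step 5: the limit.** Fix $v$ and $a$ as in (L). Let $\bar\kappa_l=\kappa(x_l/(ch))$ and $y=\gamma_l(v)-\bar\kappa_la$. By uniform continuity, $\kappa_i-\bar\kappa_l\to0$ uniformly for $i\in I_l$ and $l\in\mathcal L$. By (R2) and the polarized form of (S.4),
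$$\begin{aligned}\langle y,(\Sigma_l+l^{-1})y\rangle&=\langle y,\Gamma_l(v)\rangle-\bar\kappa_l\langle y,\Sigma_la\rangle-\bar\kappa_ll^{-1}\langle y,a\rangle\\&=\tfrac12\bar\kappa_l\langle Ay,\psi_\theta^0-Aa\rangle+o(\|y\|_n).\end{aligned}$$
Since $Ay\in\mathcal S$, we may replace $\psi_\theta^0$ by $\eta_\theta$. Thus $\|y\|_n\le C\varepsilon+o(1)$. By (S.5), replacing $\boldsymbol\gamma(v)$ in (S.3) by $(\kappa_ia)_i$ causes an error of the size allowed in (L).

Now expand $\mathsf L((\kappa_ia)_i)$ using (S.1). The moment conditions on $\kappa$ imply that $\varsigma(t)\kappa(|t|/c)$ integrates to zero against every piecewise polynomial of degree $p$ with a common coefficient of $t^\nu$. By Step 1, the term in $e$ is therefore $o_p(1)$. The term in $\varrho$ equals
$$\varphi\sqrt N\,h^{p+1}c^{p+2}\,b(Aa)\int_0^1\kappa(t)t^{p+1}dt+o(1),$$
and $|b(Aa)-b(\eta_\theta)|\le C\varepsilon$. This proves (L).

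Apply Lyapunov's theorem to the sums in (L) and let $\varepsilon\to0$. This gives the finite-dimensional limits. Since $\|\eta_\theta-\eta_{\theta'}\|^2\le C\|\theta-\theta'\|$, the centering term in (3) is equicontinuous. Part (b) follows. ∎

## S.2 Proof of Theorem 2

Let $V=F(Y\mid X)$, which is uniform and independent of $X$. Put $U(\tau)=\tau-1\{V\le\tau\}$. Almost surely, $U(\tau)=\tau-1\{Y\le Q(\tau\mid X)\}$ for all $\tau\in(0,1)$.

Assumptions 1(ii) and 3 give $P_s(Y\le q_{s,0}(\tau))=\tau$. Hence the scores $\alpha_{\operatorname{sgn}X}U(\tau)$, indexed by $\tau\in\mathcal T$ and bounded $(\alpha_+,\alpha_-)$, are regular. Under Assumption 4 they are regular for $\tau\in[0,1]$.

We treat the right side; the left is symmetric. Let $t=x/(ch)$ and $t_i=X_i/(ch)$. Parametrize the fitted polynomial by $\Delta\in\mathbb R^{p+1}$:
$$y_\Delta(x)=\sum_{j=0}^pq_{+,j}(\tau)x^j+\frac{r_p(t)^\top\Delta}{\sqrt N\varphi_+(\tau)}=Q(\tau\mid x)+\frac{d_\Delta(x)}{\sqrt N\varphi_+(\tau)}.$$
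The second equality defines $d_\Delta$. Put
$$\mathsf R(\Delta)=N^{-1/2}\sum_{X_i>0}w_iK(t_i)r_p(t_i)\big(\tau-1\{Y_i\le y_\Delta(X_i)\}\big).$$
Let $\bar{\mathsf R}(\Delta)$ be the expectation of this sum with unit weights. Let $\mathsf R_0$ be the weighted sum with last factor $U_i(\tau)$. By Theorem 1(a), $\mathsf R_0=O_p(1)$ uniformly in $(\tau,c)$.

Up to a positive factor, $-\mathsf R$ is a subgradient of the convex objective. This yields the following fact.

**(C)** If $(\Delta-\Delta_0)^\top\mathsf R(\Delta)<0$ whenever $\|\Delta-\Delta_0\|=r$, then every minimizer $\hat\Delta$ lies within $r$ of $\Delta_0$.

We use Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014). For a VC-type class with bounded envelope $G$ and $\sup_gEg^2\le\omega^2\le EG^2$, it gives
$$E\sup_g\Big|\sum_i(g_i-Eg)\Big|\le C\big(\sqrt{n\omega^2J}+\|G\|_\infty J\big),\qquad J=\log(C\,EG^2/\omega^2).\tag{S.6}$$
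The classes below are VC-type with fixed characteristics. They are built by finitely many sums and products from nested indicators, indicators of polynomial subgraphs, and kernels that are Lipschitz in $c$.

**A uniform expansion.** Consider any set of $(\tau,c,\Delta)$ on which $|F(y_\Delta(x)\mid x)-\tau|\le CN^{-1/2}$ for $0<x\le ch$. We claim that, uniformly on this set,
$$\mathsf R(\Delta)=\mathsf R_0+\bar{\mathsf R}(\Delta)+o_p(1).\tag{S.7}$$
Let $g$ be a coordinate of
$$1\{x>0\}K(t)r_p(t)\big(1\{y\le Q(\tau\mid x)\}-1\{y\le y_\Delta(x)\}\big).$$
Its envelope is $C1\{0<x\le\bar ch\}$, and $Eg^2\le ChN^{-1/2}$. By (S.6), the sums of $g$, $|g|$ and $|g|1\{x\le\epsilon_nh\}$ are uniformly within $O_p(N^{1/4}\log N)$ of their means. The last two means are $O(\sqrt N)$ and $O(\epsilon_n\sqrt N)$. By (W), $\sum_i|w_i-1||g_i|=o_p(\sqrt N)$ uniformly. This proves (S.7).

**Part (a).** For bounded $\Delta$, Assumption 3 gives, uniformly,
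$$\bar{\mathsf R}(\Delta)=-c\varphi\Big\{\Lambda\Delta-\sqrt N(ch)^{p+1}\varphi_+(\tau)q_{+,p+1}(\tau)\int_0^1K(t)r_p(t)t^{p+1}dt\Big\}+o(1).$$
Let $\Delta_0$ be the zero of $\mathsf R_0$ plus this affine function. It is uniformly $O_p(1)$. By (S.7) and (C), with $r$ arbitrarily small, $\hat\Delta=\Delta_0+o_p(1)$ uniformly.

The left equivalent kernel is $(-1)^\nu\mathcal K(|t|)$. Subtracting the two sides, we find that $\mathbb Z_n$ equals $(\varphi\sqrt c)^{-1}$ times (3), up to $o_p(1)$, with $\kappa=\mathcal K$ and $\alpha_s=1/\varphi_s(\tau)$. Since $\int_0^1\mathcal K(t)t^jdt=1\{j=\nu\}$ for $j\le p$, Theorem 1(b) applies.

**Part (b).** By Theorem 1, the proposed limit is continuous and vanishes as $\tau\to0$ or $1$. Also $\underline\varphi(\tau)|\mathscr B(\tau)|\le C\sqrt{\bar\tau}$. Given (a), it suffices to prove the following for each small $\varepsilon>0$:
$$\lim_{\tau_0\downarrow0}\limsup_n\Pr\Big(\sup_{\tau_n\le\tau\le\tau_0,\ c\in\mathcal C}\|\hat\Delta\|>\varepsilon\Big)=0.$$
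The upper tail is symmetric.

Take $\|\Delta\|=r_\tau:=\varepsilon\min(1,\tau\sqrt N)$. Then
$$\sqrt\tau/r_\tau\le\varepsilon^{-1}\max\{\sqrt{\tau_0},(N\tau_n)^{-1/2}\},$$
which is as small as we wish for small $\tau_0$ and large $n$. By Assumption 4, $d_\Delta=r_p^\top\Delta+O(\sqrt\tau)$, so $|d_\Delta|\le Cr_\tau$. For small $\varepsilon$, the density bounds in that assumption then show that $F(y_\Delta(x)\mid x)-\tau$ equals $d_\Delta(x)/\sqrt N$ times a factor in $[1/C,C]$. Hence $F(y_\Delta(x)\mid x)\le2\tau$, and
$$-\Delta^\top\bar{\mathsf R}(\Delta)\ge2c_0r_\tau^2-Cr_\tau\sqrt\tau\ge c_0r_\tau^2$$
for a constant $c_0>0$. By (C) with $\Delta_0=0$, it remains to show that $\|\mathsf R-\bar{\mathsf R}\|<c_0r_\tau$ uniformly, with probability near one.

For $\tau\ge N^{-1/2}$ we have $r_\tau=\varepsilon$. The claim follows from (S.7), the equicontinuity of $\mathsf R_0$, and $\mathsf R_0=0$ at $\tau=0$.

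For $\tau<N^{-1/2}$, use blocks $\tau\in[u,2u]$ with $u=2^k\tau_n$. On such a block the unweighted summands have envelope
$$G_u=C1\{0<X\le\bar ch\}(u+1\{V\le4u\}).$$
By (S.6), their centered sum has expected supremum at most $C\sqrt{Nu}$. Since $\sum_k(N2^k\tau_n)^{-1/2}\to0$, this sum is $o_p(Nu)$ uniformly over blocks.

For the empirical distribution function $\mathbb F$ of a uniform sample, $\Pr(\sup_u\mathbb F(u)/u>z)\le1/z$ (Daniels, 1945). So, uniformly in $u$, $G_u$ sums to $O_p(Nu)$ over all observations and to $O_p(\epsilon_nNu)$ over those with $X_i\le\epsilon_nh$. By (W), the weights change the sum by $o_p(Nu)$. Therefore $\|\mathsf R-\bar{\mathsf R}\|=o_p(\tau\sqrt N)$, as required. ∎

## S.3 Proof of Theorem 3

Let $o_i\in\{0,1\}$ indicate retention, and let $n^*=\sum_io_i$. Given these indicators, the retained sample is i.i.d., and $n^*/n\to1/2$ almost surely. So Theorem 2 and (L) apply to its process $\mathbb Z_{n^*}$. The bias terms cancel in
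$$\mathbb Z_n^*=\sqrt{n/n^*}\,\mathbb Z_{n^*}-\mathbb Z_n.$$
Hence $\mathbb Z_n^*$ is asymptotically tight. It has the representation (L) of $\mathbb Z_n$, with each summand multiplied by $2o_i-1$.

For two independent replicates, the multipliers $1$, $2o_i-1$ and $2o_i'-1$ are orthonormal. By Lyapunov's theorem and $\varepsilon\to0$ in (L), $\mathbb Z_n$ and the two replicates converge jointly to independent copies of $\mathbb Z$. This joint convergence implies conditional weak convergence in probability (Bücher and Kojadinovic, 2019, Lemma 3.1). ∎

## S.4 Proof of Theorem 4

**Step 1: the estimand.** Uniformly over $\mathcal G(M,B)$, the coefficients $g_j$ are bounded in $\mathbb L$, and $|g_0|\le B$. Let $F_s$ be the distribution function of $Y$ under $P_s$. The perturbed distribution function is
$$F_s(y)+(\varphi N)^{-1/2}\varsigma(x)E_s[g_s(|x|/H)1\{Y\le y\}].$$
Its limit at the cutoff has density $(1+O(N^{-1/2}))$ times that of $F_s$, and its $\tau$-quantile is within $O(N^{-1/2})$ of $q_{s,0}(\tau)$.

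Solve for this quantile when $\nu=0$, and for the difference quotients in $|x|$ when $\nu=1$. Since $E_s[g_{j,s}\psi^0_{\tau,s}]=-E_s[g_{j,s}1\{Y\le q_{s,0}(\tau)\}]/\varphi_s(\tau)$, both cases give, uniformly,
$$\frac{\vartheta_{n,g}-\vartheta(\tau)}{s_n}=\frac{\langle g_\nu,\psi_\tau^0\rangle}{\sigma}+o(1)=\frac{\langle g_\nu,\zeta_\tau\rangle}{\sigma}+o(1).\tag{S.8}$$
The last equality uses $g_\nu\perp\mathcal S$.

**Step 2: the available kernels.** Any nonzero, nonnegative, continuous, compactly supported $K$ on $[0,\infty)$ defines an estimator from Section 3.1, through the factor $K(|x|/H)$. Its equivalent kernel $k$ is the unique product of $K$ and a polynomial of degree at most $p$ with $\int kt^j=1\{j=\nu\}$ for $j\le p$.

For an integer $m\ge1$, let $K_m(t)=(m-t)_+$, with equivalent kernel $K_m\pi_m$. Let $a$ be continuous, with zero moments up to order $p$ and compact support in $(0,m)\setminus\{\pi_m=0\}$. For small $\epsilon>0$, the function $K_m+\epsilon a/\pi_m$ is nonnegative and has equivalent kernel $K_m\pi_m+\epsilon a$.

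Such $a$ are dense in the zero-moment subspace of $L^2[0,m]$, because a dense subspace meets a closed subspace of finite codimension densely. Choose countably many that are dense for each $m$. List all the resulting equivalent kernels, including the $K_m\pi_m$, as $k_1,k_2,\dots$

In the white noise model, let $D=(\int(k_j-k_1)\,dG)_{j\ge2}$. Let $\hat\beta_j=\int a_j\,dG$ for $0\le j\le p$, where the $a_j$ are compactly supported, $\int a_jt^i=1\{i=j\}$ for $i\le p$, and $a_\nu=k_1$. Then $(\hat\beta,D)$ determines $G$ almost surely. Writing $\mathsf E=\hat\beta-\beta$, the law of $(\mathsf E,D)$ depends only on $\varrho$.

**Step 3: a least favorable prior.** Consider the estimators $\hat\beta_\nu+\Psi(D)$, where $\Psi$ is a bounded Lipschitz function of finitely many coordinates, together with their finite random mixtures. Let $R'$ be their minimax risk, so that $R'\ge R(\ell,M)$.

The set of admissible $\varrho$ is compact and metrizable in the weak topology of $L^2_{\rm loc}$. The risk functions of these estimators form a convex set of continuous functions on it. Separate this set from the open convex set $\{u:\max u<R'\}$. This gives a prior $\Pi$ on $\varrho$ such that
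$$E_\Pi\,\ell(\mathsf E_\nu+\Psi(D))\ge R'$$
for all such $\Psi$. By approximation in probability, the same holds for all measurable $\Psi$.

We next use the wide-prior argument of Girshick and Savage (1951). Let $\beta$ be uniform on $[-L,L]^{p+1}$ and independent of $\varrho$. As $L\to\infty$, the total variation distance between the laws of $(\beta+\mathsf E,\mathsf E,D)$ and $(\beta,\mathsf E,D)$ tends to zero. For any estimator, $T-\beta_\nu=T(\hat\beta,D)-\hat\beta_\nu+\mathsf E_\nu$. Its Bayes risk is therefore at least
$$E\,\ell\big(T(\beta,D)-\beta_\nu+\mathsf E_\nu\big)-o(1)\ge R'-o(1),$$
uniformly over $T$.

Fix $L$ large, and replace $f$ by $f1_{[0,m]}$. For large $m$, the polynomial part is bounded by $Mt^{p+1}$ on $t>m$. So the new signal lies in $\mathcal F_M$ with the same $\beta$. Its observation can be simulated from $G$, so the Bayes risk does not decrease.

Finally, discretize the prior in $(f,\beta_\nu)\in L^2[0,m]\times\mathbb R$. This changes the Bayes risk by arbitrarily little, since white noise laws are continuous in total variation and $\ell$ is bounded and uniformly continuous. Thus, for each $\varepsilon>0$, some finite prior on bounded, compactly supported members of $\mathcal F_M$ has Bayes risk at least $R'-\varepsilon$. In particular, $R'=R(\ell,M)$.

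**Step 4: the lower bound.** Fix this finite prior. Choose a bounded unit vector $u\in\mathbb L_0\cap\mathcal S^\perp$ close to $\zeta_\tau/\sigma$. For each $f$ in the support of the prior, $g=fu$ belongs to $\mathcal G(M,B)$ for large $B$.

Under $P$, a second-order expansion shows that the log likelihood ratios converge jointly to $\int f\,d\mathbb W-\frac12\int f^2$. The likelihood ratios have second moments $(1+O(1/n))^n=O(1)$. A Bayes risk for a finite prior and bounded loss is the expectation of a Lipschitz function of these ratios. It therefore converges to the Bayes risk in the white noise model.

By (S.8), the normalized target is $\beta_\nu\langle u,\zeta_\tau\rangle/\sigma+o(1)$. Letting $u\to\zeta_\tau/\sigma$ and then $\varepsilon\to0$ proves (a).

If $\nu=1$ and $P_+=P_-$, we may average the two components of $u$ and renormalize. Then $E_s[u_sZ]=0$ on each side, which proves the claim in Remark 3.

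**Step 5: the upper bound.** Let $\hat\vartheta_j$ be the reweighted estimator with equivalent kernel $k_j$. Under $P$ there is no smoothing bias. Section S.2 and (L), with $\varepsilon\to0$, give
$$\frac{\hat\vartheta_j-\vartheta(\tau)}{s_n}=\frac1{\sigma\sqrt{\varphi N}}\sum_i\varsigma_ik_j(|X_i|/H)\,\zeta_{\tau,\operatorname{sgn}X_i}(Y_i,Z_i)+o_p(1).$$
By Theorem 3, the half-sample interquartile range gives an estimator $\hat s_n$ with $\hat s_n/s_n\to1$ in probability.

Take any sequence $g^{(n)}\in\mathcal G(M,B)$. The likelihood ratios have bounded second moments, so both statements persist under $P_{n,g^{(n)}}$ by contiguity. By Lindeberg's theorem, finitely many of the displayed sums are asymptotically jointly normal. Their means are $\int k_jf_n$ and their covariances are $\int k_jk_{j'}$, where
$$f_n=\langle g^{(n)}(\cdot),\zeta_\tau\rangle/\sigma\in\mathcal F_M.$$
This is the law of $(\int k_j\,dG)_j$ under $f_n$. By (S.8), the normalized target is the coefficient $\beta_\nu$ of $f_n$, up to $o(1)$.

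Choose a rule $\Psi$ from Step 3, or a finite mixture, with maximal risk at most $R(\ell,M)+\varepsilon$. Set
$$T_n=\hat\vartheta_1+\hat s_n\Psi\big((\hat\vartheta_j-\hat\vartheta_1)_{j\ge2}/\hat s_n\big).$$
Its risk differs by $o(1)$ from that of $\hat\beta_\nu+\Psi(D)$ under $f_n$. Since the sequence $g^{(n)}$ was arbitrary, (b) follows. ∎

## S.5 Proof of Corollary 1

Let $k\le p$ be the smallest positive integer with $\alpha\ge1/(2k+3)$. Then $h=O(H_k)$, so Theorem 1 applies to $w^{(k)}$ with order $k$. If $k<p$, its centering term is zero because $\int\kappa t^{k+1}=0$. The order-$p$ centering term then also tends to zero.

If $k=1$, then $w^\circ=w^{(k)}$ on $|X_i|\le\bar ch$ for large $n$. If $k>1$, they agree there except when $|X_i|\le\epsilon_nh$, where $\epsilon_n=H_{k-1}\log n/h$ is polynomially small in $n$.

For $j\le k$, comparison with unit weights in (1) gives
$$\sum_{I_l}(w_i^{(j)}-1)^2\le l\,n_l\|\hat D_l\|^2.$$
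There are $O(\log^2n)$ shells that meet $|x|\le H_j\log n$, and they contain $O_p(nH_j\log n)$ observations. As in (S.1), $\|\hat\xi_i-\xi_i\|=O_p((nH_j)^{-1/2}\log^{j+1}n)$ uniformly on them. Summing over these shells gives $\sum(w_i^{(j)}-1)^2=O_p(\log^Cn)$.

By Cauchy–Schwarz, replacing $w^{(k)}$ with $w^\circ$ changes $S_n$ by $O_p(\sqrt{\epsilon_n}\log^Cn)=o_p(1)$, uniformly. So Theorem 1, (L) and (W) hold for $w^\circ$. These facts and the bounds $1/2\le w_i\le3/2$ are all that Sections S.2–S.4 use about the weights. ∎

## S.6 Verification of the examples

**Example 1.** MSY's positive definiteness condition makes $\|Aa\|$ equivalent to $\|a\|$. Their smoothness, balance and envelope conditions then give Assumptions 1(i), 1(iii) and 2, at every order up to $p$. Their Assumption 4(i)–(iv) gives our Assumption 3(i)–(ii).

Their Assumption 4(v)–(vi) and dominated convergence give Assumption 1(ii). Weak convergence, uniform integrability and $P_s(Y=q_{s,0}(\tau))=0$ give Assumption 3(iii). Finally, $\mathbb L_0\cap\mathcal S^\perp$ has finite codimension in $\mathbb L$, so its bounded elements are dense in it.

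**Example 2.** Dominated convergence gives Assumption 1(ii), and $Z$ is bounded. Let $z_a=\langle a,Z-E_0Z\rangle$, so that $\|Aa\|^2=2E_0z_a^2$. The Taylor coefficients of $E[Z\mid X=x]$ are the integrals of $Z$ against those of $\lambda_x$. Every Taylor remainder of $\lambda_x$ has mean zero. Cauchy–Schwarz therefore gives Assumption 2(i)–(ii), at every order up to $p$.

For $a\in\mathbb U_x$ we have $|z_a|\le C\log(1/|x|)$, while $\|\lambda_x-1\|_{L^2(P_0)}=O(|x|)$. The variance difference in Assumption 2(iii) is thus $O(|x|\log(1/|x|))$.

The covariance difference in Assumption 3(iii) is at most
$$\|\lambda_x-1\|_{L^2(P_0)}+\big\|F(Q(\tau\mid x)\mid x,W)-F_s(q_{s,0}(\tau)\mid W)\big\|_{L^2(P_0)},$$
which tends to zero. Finally, $\zeta_\tau$ is itself bounded. ∎
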